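\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\head}[1]{\medskip\begin{center}{\bf #1}\end{center}\smallskip}
\newcommand{\st}[1]{\par\smallskip{\bf #1}}

\begin{document}

\begin{center}
{\large\bf THE KANTOR--KOECHER--TITS CONSTRUCTION\\
AND LOCAL FINITENESS OF GRADED LIE COALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\it
The Kantor--Koecher--Tits construction is extended from Jordan
coalgebras to all Lie--Yamaguti coalgebras over an arbitrary field.
We determine exactly for which supports, and in which characteristics,
all graded Lie coalgebras with no nonzero subcoalgebra in degree zero
are locally finite. For the support $\{-n,\dots,n\}$ this happens if
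and only if the characteristic is $0$ or greater than $2n+1$. All
Kantor copairs over a field are locally finite if and only if its
characteristic is not $2$, $3$ or $5$. Quadratic Jordan copairs and
their Lie coalgebras are locally finite over every field.
\end{quote}

Every element of an associative coalgebra lies in a finite-dimensional
subcoalgebra [1]. This property, local finiteness, is shared by Jordan
coalgebras [2], but not by Lie coalgebras [3]. Zhelyabin [4] used it to
attach to a counital Jordan coalgebra $A$ of characteristic not 2 a
Lie coalgebra $L(A)$, whose dual is a Kantor--Koecher--Tits (KKT)
algebra of $A^*$. He later carried the construction over to Jordan
supercoalgebras [5] and to Jordan copairs [6]. In [6] he also proved
that a Jordan copair and its Lie coalgebra are locally finite when the
characteristic is not 2 or 3. Related results are the embedding of
Malcev coalgebras in Lie coalgebras with triality [7] and the local
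finiteness of structurable coalgebras [8]; see [9] for an overview.

Two questions remain: how far does the construction extend, and when is
its result locally finite? Theorem 1 constructs $L(A)$ for every
Lie--Yamaguti coalgebra, in particular for every Lie triple cosystem,
with no assumption on the field, on a counit, or on local finiteness.
It also characterizes the Lie coalgebras so obtained. Theorem 2, our
main result, answers the second question in terms of the support of a
grading by an arbitrary abelian group, and bounds the dimension of the
subcoalgebra generated by an element. Theorem 3 settles the case of
Kantor copairs, and Theorem 4 removes the restriction on the
characteristic from the theorem of [6]. The last section treats
supercoalgebras. The idea of using weakly inner derivations is taken
from [4]; other borrowed ideas are credited where they occur.

Throughout, $k$ is a field of characteristic $p\ge0$. We write
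$\langle f,v\rangle$ for the pairing of $V^*$ with $V$, and $X^\bot$
for the annihilator of $X$. A subspace of $V^*$ is {\it open} if it
equals $B^\bot$ for a finite-dimensional $B\subseteq V$. A subspace
$X\subseteq V^*$ is {\it dense} if $X^\bot=0$; then $X+U=V^*$ for
every open $U$. A multilinear map
$\mu\colon V_1^*\times\dots\times V_r^*\to V^*$ is {\it continuous} if
it is dual to a linear map $V\to V_1\otimes\dots\otimes V_r$.
Equivalently, for each $v\in V$ the form
$\langle\mu(x_1,\dots,x_r),v\rangle$ depends only on the classes of
the $x_i$ modulo some open subspaces. This is the usual continuity for
linearly compact spaces. It is preserved by sums, by composition and
by fixing arguments. A continuous linear map that vanishes on a dense
subspace is zero.

A {\it Lie coalgebra} is a space $L$ with a linear map
$\Delta_L\colon L\to L\otimes L$ whose dual makes $\g=L^*$ a Lie
algebra. The rule
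$$\langle y,x\cdot l\rangle=-\langle[x,y],l\rangle
\qquad(x,y\in\g,\ l\in L)$$
makes $L$ a $\g$-module, and its submodules are exactly the
subcoalgebras. We denote by $r(l)$ the rank of the tensor
$\Delta_L(l)$, so that $r(l)=\dim\g\cdot l$. An operator is {\it
locally finite} if every vector lies in a finite-dimensional invariant
subspace.

\head{1. WEAKLY INNER DERIVATIONS}

A {\it Lie--Yamaguti algebra} [12, 13] is a space $T$ with a bilinear
product $xy$ and a trilinear product $[x,y,z]$ such that
$$xx=0,\quad [x,x,y]=0,\quad
\sum\big([x,y,z]+(xy)z\big)=0,\quad \sum[xy,z,w]=0,$$
the sums being cyclic in $x,y,z$, and such that each operator
$\delta(x,y)\colon z\mapsto[x,y,z]$ is a derivation of both products.
If the bilinear product is zero, $T$ is a {\it Lie triple system}. Let
$\Inn(T)$ be the span of the $\delta(x,y)$. Every derivation $d$
satisfies
\begin{equation}
[d,\delta(x,y)]=\delta(dx,y)+\delta(x,dy).
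\end{equation}
If $H\supseteq\Inn(T)$ is a Lie algebra of derivations of $T$, then
$H\oplus T$ is a Lie algebra with subalgebra $H$ and with
\begin{equation}
[d,x]=dx,\qquad [x,y]=\delta(x,y)+xy\qquad(d\in H,\ x,y\in T).
\end{equation}
Indeed, the components of the Jacobi identity are the identities just
listed.

A {\it Lie--Yamaguti coalgebra} is a space $A$ with linear maps
$\Delta\colon A\to A^{\otimes2}$ and $\tau\colon A\to A^{\otimes3}$
whose duals make $T=A^*$ a Lie--Yamaguti algebra. It is a {\it Lie
triple cosystem} if $\Delta=0$. A subspace $B$ is a {\it subcoalgebra}
if $\Delta(B)\subseteq B^{\otimes2}$ and
$\tau(B)\subseteq B^{\otimes3}$. In Sections 1 and 2 we fix a
Lie--Yamaguti coalgebra $A$.

\st{Definition.} A linear map $d\colon T\to T$ is {\it weakly inner}
if for every finite-dimensional subspace $B\subseteq A$ there is an
$i\in\Inn(T)$ with $(d-i)T\subseteq B^\bot$. The space of these maps
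is denoted by $W$.

In [4] the space $B$ ranges over subcoalgebras. Allowing all subspaces
makes local finiteness unnecessary. For $z\in T$ and $a\in A$ put
$$\tau_z(a)=(\id\otimes\id\otimes z)\tau(a)\in A\otimes A.$$
For a subspace $B\subseteq A$, let $R(B)$ be the span of all
$\tau_z(b)$ with $z\in T$ and $b\in B$. Writing
$\tau(b)=\sum w_j\otimes a_j$ with linearly independent $a_j$, we see
that $\tau(B)\subseteq R(B)\otimes A$, and that $R(B)$ is
finite-dimensional whenever $B$ is.

\st{LEMMA 1.} The formula
\begin{equation}
\langle d_\varphi z,a\rangle=\langle\varphi,\tau_z(a)\rangle
\end{equation}
defines a linear isomorphism $\varphi\mapsto d_\varphi$ of $R(A)^*$
onto $W$. It takes the restriction of $x\otimes y$ to $\delta(x,y)$.

{\bf Proof.} The last assertion restates the definition of the
trilinear product. The map is injective because the $\tau_z(a)$ span
$R(A)$. If $B$ is finite-dimensional, then $\varphi$ agrees on $R(B)$
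with some $\sum x_j\otimes y_j$, since $T\otimes T$ is dense in
$(A\otimes A)^*$. Hence
$(d_\varphi-\sum\delta(x_j,y_j))T\subseteq B^\bot$, and
$d_\varphi\in W$.

Conversely, let $d\in W$, and suppose that $\sum_m\tau_{z_m}(a_m)=0$.
Choose $i=\sum_j\delta(x_j,y_j)$ as in the definition, with $B$ the
span of the $a_m$. Then
$$\sum_m\langle dz_m,a_m\rangle=\sum_m\langle iz_m,a_m\rangle
=\Big\langle\sum_jx_j\otimes y_j,\ \sum_m\tau_{z_m}(a_m)\Big\rangle=0.$$
So $\tau_z(a)\mapsto\langle dz,a\rangle$ extends to a functional
$\varphi$ on $R(A)$, and $d=d_\varphi$.

\smallskip
From now on we identify $W$ with $R(A)^*$. Then $\Inn(T)$ is dense in
$W$.

\st{LEMMA 2.} The space $W$ is a Lie algebra of derivations of $T$.
The action $W\times T\to T$ and the commutator $W\times W\to W$ are
continuous.

{\bf Proof.} By (3), the action is dual to
$\tau\colon A\to R(A)\otimes A$. So it is continuous, and each
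$d\in W$ has a transpose $d^t\colon A\to A$. For fixed $x,y,z\in T$,
the expressions
$$d(xy)-(dx)y-x(dy),\qquad d[x,y,z]-[dx,y,z]-[x,dy,z]-[x,y,dz]$$
are continuous in $d$ and vanish on $\Inn(T)$. Hence they vanish on
$W$.

Let $d,e\in W$, and let $B\subseteq A$ be finite-dimensional. Choose
$i\in\Inn(T)$ with $(e-i)T\subseteq(B+d^tB)^\bot$. For $z\in T$ and
$b\in B$,
$$\langle[d,e-i]z,b\rangle
=\langle(e-i)z,d^tb\rangle-\langle(e-i)dz,b\rangle=0.$$
Since $[d,i]\in\Inn(T)$ by (1), we get $[d,e]\in W$. Finally,
$$\langle[d,e],\tau_z(a)\rangle=\langle d(ez)-e(dz),a\rangle,$$
and for fixed $z$ and $a$ the right-hand side is a continuous bilinear
form in $d,e$. The $\tau_z(a)$ span $R(A)$, so the commutator is
continuous.

\head{2. THE KKT CONSTRUCTION\\ FOR LIE--YAMAGUTI COALGEBRAS}

Let $L(A^*)=W\oplus T$ with the bracket (2), and let
$L(A)=R(A)\oplus A$. Write
$\tau(a)=\sum a_{[1]}\otimes a_{[2]}\in R(A)\otimes A$, and define
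$\tau_2\colon A\otimes A\to R(A)\otimes(A\otimes A)$ by
$$\tau_2(a\otimes b)=\sum a_{[1]}\otimes(a_{[2]}\otimes b)
+\sum b_{[1]}\otimes(a\otimes b_{[2]}).$$

\st{THEOREM 1.} Let $k$ be any field.

(a) The space $L(A)$ is a Lie coalgebra with dual algebra $L(A^*)$.
For $a\in A$ and $w\in R(A)\subseteq A\otimes A$, its comultiplication
is
\begin{equation}
\begin{aligned}
\Delta_L(a)&=\Delta(a)+\sum(a_{[1]}\otimes a_{[2]}-a_{[2]}\otimes a_{[1]}),\\
\Delta_L(w)&=w+\tau_2(w)\ \in\ (A\otimes A)\oplus(R(A)\otimes R(A)).
\end{aligned}
\end{equation}
Every grading of $\langle A,\Delta,\tau\rangle$ by an abelian group
extends to $L(A)$.

(b) Conversely, let $L=E\oplus A$ be a Lie coalgebra, and put $H=E^*$
and $T=A^*$. Suppose that $[H,H]\subseteq H$, that $[H,T]\subseteq T$,
that $H$ acts faithfully on $T$, and that $T+[T,T]$ is dense in $L^*$.
Then $A$ is a Lie--Yamaguti coalgebra and $L\cong L(A)$.

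{\bf Proof.} (a) By Lemmas 1 and 2, $L(A^*)=L(A)^*$ is a Lie algebra
with continuous bracket. The bracket is therefore dual to a map
$\Delta_L\colon L(A)\to L(A)\otimes L(A)$. Every term of (4) except
$\tau_2(w)$ is read off from (2) and Lemma 1. For the remaining term,
(1) gives
\begin{equation}
\langle[d,\delta(x,y)],w\rangle
=\langle dx\otimes y+x\otimes dy,w\rangle
=\langle d\otimes x\otimes y,\tau_2(w)\rangle.
\end{equation}
So the component of $\Delta_L(w)$ in $R(A)\otimes R(A)$ is
$\tau_2(w)$.

Suppose $A$ is graded. Then $R(A)$ is spanned by the $\tau_z(a)$ with
$a\in A_\beta$ and $z\in A_\gamma^*$, and such an element has degree
$\beta-\gamma$. Thus $R(A)$ is a graded subspace of $A\otimes A$, and
the maps (4) preserve degrees.

(b) For $x,y,z\in T$ put $xy=[x,y]_T$ and $[x,y,z]=[[x,y]_H,z]$, where
the subscripts denote components. These products are continuous, and
the Jacobi identity shows that they satisfy the Lie--Yamaguti
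identities. Let $\rho(h)$ be the restriction of $\ad h$ to $T$. The
span of the $[x,y]_H$ is dense in $H$, and $\rho$ maps it onto
$\Inn(T)$. For finite-dimensional $B\subseteq A$, the subspace
$\{h\mid\rho(h)T\subseteq B^\bot\}$ is open in $H$. Hence
$\rho(H)\subseteq W$.

The equality $\langle\rho(h),\tau_z(a)\rangle=\langle[h,z],a\rangle$
shows that $\rho$ is dual to a linear map $R(A)\to E$. That map is
surjective because $\rho$ is injective, and injective because
$\rho(H)$ is dense. So the Lie homomorphism $\rho\oplus\id$ is dual to
an isomorphism $L(A)\to L$.

\st{Proposition 1.} (a) If $B$ is a subcoalgebra of $A$, then
$R(B)\oplus B$ is a subcoalgebra of $L(A)$. In particular, $L(A)$ is
locally finite if $A$ is.

(b) If $\Delta=0$ and $C$ is a subcoalgebra of $L(A)$, then $C\cap A$
is a subcoalgebra of $A$.

{\bf Proof.} (a) We have $R(B)\subseteq B\otimes B$ and
$\tau(B)\subseteq R(B)\otimes B$. For $w\in R(B)$, the tensor
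$\tau_2(w)$ is skew-symmetric and lies in $R(B)\otimes R(A)$. Hence it
lies in $R(B)\otimes R(B)$. Now apply (4).

(b) Let $b\in B=C\cap A$ and $x,y,z\in T$. Since $\Delta=0$, we have
$y\cdot b\in R(A)$ and $x\cdot(y\cdot b)\in B$. Moreover,
$\langle z,x\cdot(y\cdot b)\rangle=\langle[z,x,y],b\rangle$. Thus
$\tau(b)\in B\otimes A\otimes A$. Skew-symmetry and the cyclic
identity give the same conclusion for the other two factors.

\head{3. LOCAL FINITENESS OF GRADED LIE COALGEBRAS}

The first lemma is a quantitative criterion in the spirit of Slinko
[10]. What matters for us is that only a spanning set of a dense
subspace has to be tested.

\st{LEMMA 3.} Let $L$ be a Lie coalgebra, and let $F\subseteq\g=L^*$
span a dense subspace. If every element of $F$ acts locally finitely
on $L$, then $L$ is locally finite. If every element of $F$ acts with
$N$th power zero, then each $l\in L$ generates a subcoalgebra of
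dimension at most $N^{r(l)}$.

{\bf Proof.} The subspace $\mathfrak h=\{x\in\g\mid x\cdot l=0\}$ is
open, of codimension $r=r(l)$. By density, there are
$x_1,\dots,x_r\in F$ that form a basis of $\g$ modulo $\mathfrak h$.
Follow them by an ordered basis of $\mathfrak h$. By the
Poincar\'e--Birkhoff--Witt theorem, the submodule generated by $l$ is
spanned by the elements $x_1^{n_1}\cdots x_r^{n_r}\cdot l$. Both
assertions follow.

\smallskip
Now let $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ be a Lie coalgebra
graded by an abelian group $\Gamma$. We say that $L$ is {\it
supported in} $S\subseteq\Gamma$ if $L_\gamma=0$ for $\gamma\notin S$.
With $\g_\gamma=L_\gamma^*$ we have
$$[\g_\alpha,\g_\beta]\subseteq\g_{\alpha+\beta},\qquad
\g_\alpha\cdot L_\beta\subseteq L_{\beta-\alpha},\qquad
\g\cdot l=\sum_\alpha\g_\alpha\cdot l.$$
Any Lie coalgebra can be placed in degree zero, so some condition on
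$L_0$ is needed. The annihilator of the space
\begin{equation}
\sum_{\alpha\ne0}\big(\g_\alpha+[\g_\alpha,\g_{-\alpha}]\big)
\end{equation}
consists of the $l\in L_0$ with $\g_\alpha\cdot l=0$ for all
$\alpha\neq0$. It is $\g_0$-invariant, and so it is the largest
subcoalgebra contained in $L_0$. We call $L$ {\it reduced} if it is
zero, that is, if (6) is dense.

If $A$ is a graded Lie--Yamaguti coalgebra with $A_0=0$, then $L(A)$
is reduced. Indeed, $L(A)_0\subseteq R(A)$, and
$\langle[x,y],w\rangle=\langle x\otimes y,w\rangle$ for $w\in R(A)$
and $x,y\in T$.

An {\it $\alpha$-string of length $m\le\infty$} in $S$ is a sequence
$\beta,\beta-\alpha,\beta-2\alpha,\dots$ with $m$ terms, all in $S$
and not necessarily distinct. Consider two conditions.

\smallskip
(S1) If $0\ne\alpha\in S$, then $S$ contains no infinite
$\alpha$-string.

(S2) If $p>0$, $\alpha\ne0$ and $\{\alpha,0,-\alpha\}\subseteq S$,
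then $S$ contains no $\alpha$-string of length $p$.

\smallskip
Exponentials of homogeneous elements are a standard tool for Lie
algebras with a finite grading (cf.\ [14]). In the next lemma we do
not need them to be automorphisms, and this is what gives the exact
bound on $p$.

\st{LEMMA 4.} Let $L$ be supported in a set $S$ satisfying (S1) and
(S2). Let $\alpha\ne0$, $x\in\g_\alpha$ and $y\in\g_{-\alpha}$. Then
there is an element
$$u\in[x,y]+\sum_{\gamma\ne0}\g_\gamma$$
whose action on $L$ is conjugate in $GL(L)$ to that of $y$.

{\bf Proof.} If $[x,y]=0$, take $u=y$. Otherwise
$\alpha,0,-\alpha\in S$. By (S1) for $\alpha$ and $-\alpha$, the set
$S$ is partitioned into finite maximal $\alpha$-strings. The terms of
each are distinct, since a repetition would produce an infinite
string. If $p>0$, all their lengths are less than $p$ by (S2).

Let $q$ be the length of the maximal string through $0$, and put
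$y_j=(\ad x)^jy\in\g_{(j-1)\alpha}$. If $y_j\ne0$, then
$(j-1)\alpha,\dots,-\alpha$ is a string of length $j+1$. In that case
$j<q$, and $(j-1)\alpha\ne0$ unless $j=1$. Hence
$$u=\sum_{j=0}^{q-1}\frac{y_j}{j!}$$
is defined and has the required form.

Take a maximal string $\beta,\dots,\beta-(m-1)\alpha$. Put
$M_i=L_{\beta-i\alpha}$ for $0\le i<m$, put $M_i=0$ for other $i$, and
let $M=\bigoplus M_i$. The elements $x$ and $y$ act on $M$ by
operators $X$ and $Y$ with $XM_i\subseteq M_{i+1}$ and
$YM_i\subseteq M_{i-1}$. Therefore
$$X^m=0,\qquad X^aYX^b=0\quad\mbox{whenever }a+b>m.$$
Since $m!\ne0$ in $k$, the operator $E=\sum_{j\le m}X^j/j!$ is
defined, its inverse is $\sum_{j\le m}(-X)^j/j!$, and
$$EYE^{-1}=\sum_{a+b\le m}\frac{X^aY(-X)^b}{a!\,b!}
=\sum_{j=0}^m\frac{(\ad X)^jY}{j!}.$$
Here $(\ad X)^jY$ is the action of $y_j$ on $M$, and it vanishes both
for $j>m$ and for $j\ge q$. So $u$ acts on $M$ as $EYE^{-1}$. As $L$
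is the direct sum of the spaces $M$, the lemma follows.

\smallskip
For the converse we use semidirect products. Let $\s$ be a
finite-dimensional $\Gamma$-graded Lie algebra, and let
$M=\bigoplus M_\beta$ be an $\s$-module with
$\s_\alpha M_\beta\subseteq M_{\beta-\alpha}$. The Lie algebra
$\s\ltimes M^*$, in which the contragredient module $M^*$ is an
abelian ideal, has a continuous bracket. So it is the dual of a graded
Lie coalgebra
$$L(\s,M)=\s^*\oplus M.$$
As an $\s$-module, this is the direct sum of the coadjoint module and
$M$.

\st{Proposition 2.} If $S$ violates (S1) or (S2), then some reduced
Lie coalgebra supported in $S$ is not locally finite.

{\bf Proof.} Let $\beta,\beta-\alpha,\dots$ be an infinite string with
$0\neq\alpha\in S$. Take $\s=kx$ with $\deg x=\alpha$, and let $x$ act
on $M=k[t]$ as multiplication by $t$, where $\deg t^i=\beta-i\alpha$.
Then $L(\s,M)$ is a graded form of Michaelis' example [3]. It is
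supported in $S$ and is not locally finite. It is reduced because
$L_0\subseteq M$ and $x$ is injective on $M$.

Now let $\beta,\dots,\beta-(p-1)\alpha$ be a string violating (S2).
Let $\s$ be the Heisenberg algebra with basis $x$, $y$, $z=[x,y]$ of
degrees $\alpha$, $-\alpha$, $0$. We use its classical $p$-dimensional
representation, with an indeterminate as central character:
\begin{equation}
M=k[s,t]/(s^p),\qquad x\mapsto s,\quad
y\mapsto-t\,\frac{\partial}{\partial s},\quad z\mapsto t,
\end{equation}
where $\deg s^it^j=\beta-i\alpha$. Then $L(\s,M)$ is supported in $S$,
and $z$ does not act locally finitely.

Suppose that $l=\lambda z^*+m\in L_0$ is annihilated by $x$ and $y$,
where $x^*,y^*,z^*$ is the dual basis and $m\in M$. Since
$x\cdot z^*=-y^*$, we get $\lambda=0$. Next, $xm=0$ gives
$m=s^{p-1}f(t)$, and then $ym=ts^{p-2}f(t)=0$ gives $m=0$. So
$L(\s,M)$ is reduced.

\st{THEOREM 2.} For a field $k$ and a subset $S$ of an abelian group
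$\Gamma$, the following are equivalent:

(a) every reduced $\Gamma$-graded Lie coalgebra over $k$ supported in
$S$ is locally finite;

(b) $S$ satisfies (S1) and (S2).

\noindent Suppose that these hold and that all $\alpha$-strings in $S$
with $0\ne\alpha\in S$ have length at most $N$. Then each element $l$
of such a coalgebra generates a subcoalgebra of dimension at most
$N^{r(l)}$.

{\bf Proof.} Proposition 2 shows that (a) implies (b). Assume (b). Let
$F$ consist of all elements of the spaces $\g_\alpha$ with
$\alpha\ne0$, together with all elements $u$ given by Lemma 4. The
span of $F$ contains (6), so it is dense. By (S1), the elements of the
first kind act locally nilpotently on $L$. By conjugacy, so do those
of the second kind. Under the additional assumption, all of them act
with $N$th power zero. It remains to apply Lemma 3.

\st{COROLLARY 1.} Let $n\ge1$. All reduced $\mathbb Z$-graded Lie
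coalgebras over $k$ supported in $\{-n,\dots,n\}$ are locally finite
if and only if $p=0$ or $p>2n+1$. In that case each element $l$
generates a subcoalgebra of dimension at most $(2n+1)^{r(l)}$.

{\bf Proof.} The longest strings have length $2n+1$, and one of them
is a $1$-string.

\smallskip
No polynomial in $r(l)$ can serve as a bound, even for $n=1$ and
$k=\mathbb C$. Indeed, give $\s=\mathfrak{so}_{2m}$, $m\geq 4$, the
3-grading with $\s_0=\mathfrak{so}_{2m-2}\oplus k$. A half-spin module
$M$ has two homogeneous components, which we place in degrees 0 and 1.
Then $L(\s,M)$ is reduced, since $\s_{\pm1}$ generate $\s$. A nonzero
$l\in M$ has $r(l)\le2\dim\s<4m^2$, but generates a subcoalgebra of
dimension at least $2^{m-1}$.

\head{4. KANTOR COPAIRS AND JORDAN COPAIRS}

Let $V=(V^+,V^-)$ be a pair of spaces with trilinear products
$\{xyz\}\in V^\sigma$, where $x,z\in V^\sigma$, $y\in V^{-\sigma}$ and
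$\sigma=\pm$. Put $D(x,y)z=\{xyz\}$ and $K(x,z)y=\{xyz\}-\{zyx\}$.
Then $V$ is a {\it Kantor pair} if
\begin{align*}
[D(x,y),D(z,w)]&=D(\{xyz\},w)-D(z,\{yxw\}),\\
K(K(x,z)y,v)&=K(x,z)D(y,v)+D(v,y)K(x,z).
\end{align*}
By the Jacobi identity, the components of degrees $\pm1$ of a Lie
algebra supported in $\{-2,\dots,2\}$ form a Kantor pair under
$\{xyz\}=[[x,y],z]$. Conversely, if $V$ is a Kantor pair and
$p\ne2,3$, then by [15] the space $T=V^+\oplus V^-$ is a Lie triple
system under
\begin{equation}
[x,y,z]=-[y,x,z]=\{xyz\},\quad [x,z,y]=K(x,z)y,\quad [x,z,v]=0,
\end{equation}
where $x,z,v\in V^\sigma$ and $y\in V^{-\sigma}$.

A {\it Kantor copair} is a pair $(A^+,A^-)$ with linear maps
$A^\sigma\to A^\sigma\otimes A^{-\sigma}\otimes A^\sigma$ whose duals
make the spaces $V^\sigma=(A^\sigma)^*$ a Kantor pair. A {\it
subcopair} is a pair of subspaces to which these maps restrict. For
$p\ne2,3$, formulas (8) make $A=A^+\oplus A^-$ a Lie triple cosystem,
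graded by $\deg A^\pm=\pm1$. Theorem 1 then gives a reduced Lie
coalgebra $L(A)$ supported in $\{-2,\dots,2\}$, with
$L(A)_{\pm1}=A^\pm$.

\st{THEOREM 3.} If $p\notin\{2,3,5\}$, then every Kantor copair $A$
and its Lie coalgebra $L(A)$ are locally finite. Over every field of
characteristic 2, 3 or 5 there is a Kantor copair that is not locally
finite.

{\bf Proof.} Let $p\notin\{2,3,5\}$. By Corollary 1, $L(A)$ is locally
finite. The subcoalgebra $C$ generated by an element $a\in A^\sigma$
is graded. By Proposition 1(b), $(C\cap A^+,C\cap A^-)$ is a
finite-dimensional subcopair containing $a$.

Let $p\in\{2,3,5\}$. Take the coalgebra $L$ defined by (7), with
$\Gamma=\mathbb Z$, $\alpha=1$ and $\beta=2$. It is supported in
$\{-2,\dots,2\}$, so $(L_1,L_{-1})$ is a Kantor copair. The transpose
of $D(x,y)$ preserves every subcopair, and it acts on
$sk[t]\subseteq L_1$ as multiplication by $-t$. So every subcopair
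containing $s$ is infinite-dimensional.

\st{COROLLARY 2.} If $p\notin\{2,3,5\}$, then the open ideals of a
linearly compact Kantor triple system form a base of neighbourhoods of
zero. In particular, such a system is finite-dimensional if it has no
proper nonzero closed ideals.

{\bf Proof.} Write the system as $A^*$, so that $(A,A)$ is a Kantor
copair with two equal structure maps. If $(B^+,B^-)$ is a
finite-dimensional subcopair, then $(B^++B^-)^\bot$ is an open ideal.
By Theorem 3, every finite-dimensional subspace of $A$ lies in such a
$B^+$.

\smallskip
For $k=\mathbb C$, the finite dimensionality of simple systems was
proved in [11] by means of Cartan's classification of simple linearly
compact Lie algebras.

We turn to Jordan pairs, where the quadratic structure compensates for
small characteristic. A {\it Jordan pair} [16] is a pair $V$ with
quadratic maps $Q\colon V^\sigma\to{\rm Hom}(V^{-\sigma},V^\sigma)$
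such that, in all scalar extensions,
\begin{align}
D(x,y)Q(x)&=Q(x)D(y,x),\tag{J1}\\
D(Q(x)y,y)&=D(x,Q(y)x),\tag{J2}\\
Q(Q(x)y)&=Q(x)Q(y)Q(x).\tag{J3}
\end{align}
Here $Q(x,z)=Q(x+z)-Q(x)-Q(z)$ and $\{xyz\}=D(x,y)z=Q(x,z)y$. We shall
use the following consequences [16, \S2]:
\begin{gather}
D(x,y)Q(z)+Q(z)D(y,x)=Q(z,\{xyz\}),\tag{J4}\\
Q(x)Q(y,w)=D(x,y)D(x,w)-D(Q(x)y,w),\tag{J5}\\
\begin{aligned}
Q(\{xyz\})={}&Q(x)Q(y)Q(z)+Q(z)Q(y)Q(x)\\
&+Q(x,z)Q(y)Q(x,z)-Q(Q(x)y,Q(z)y).
\end{aligned}\tag{J6}
\end{gather}
A pair of subspaces $I$ is an {\it ideal} if
$Q(V)I+\{VVI\}+Q(I)V\subseteq I$.

A {\it Jordan copair} is a pair $(A^+,A^-)$ with linear maps
$A^\sigma\to {\rm Sym}^2(A^\sigma)\otimes A^{-\sigma}$ whose duals
$(x,y)\mapsto Q(x)y$ make the spaces $V^\sigma=(A^\sigma)^*$ a Jordan
pair. Elements of the symmetric square are read here as quadratic
forms on $V^\sigma$. For $p\neq2$, this amounts to requiring that
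$\{xyz\}$ be continuous. A pair of subspaces $B$ is a {\it subcopair}
if the structure maps restrict to it. This means that, for $b\in B$,
the value $\langle Q(x)y,b\rangle$ depends only on $x$ and $y$ modulo
$B^\bot$; equivalently, $B^\bot$ is an ideal.

For a Jordan pair we have $K=0$, and (8) defines a Lie triple system
in every characteristic; $\Inn(T)\oplus T$ is its usual KKT algebra
[17]. So Theorem 1 attaches to a Jordan copair a Lie coalgebra $L(A)$
supported in $\{-1,0,1\}$.

This includes Theorem 1 of [4]. Let $J$ be the dual of a counital
Jordan coalgebra with $p\ne2$, let $V=(J,J)$, and write $x'$ for
multiplication by $x$. Then $\delta(x,y)$ acts on $V^\pm$ as
$2(\pm(xy)'+[x',y'])$. The continuous projection
$d\mapsto\frac12\delta(d1,1)$ splits $W$ into $J'$ and the weakly
inner derivations of $J$. Up to normalization, $W\oplus T$ is
therefore the Lie algebra considered in [4].

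\st{LEMMA 5.} Let $A$ be a Jordan copair over any field. Then each
$l\in L(A)$ generates a subcoalgebra of dimension at most $3^{r(l)}$.

{\bf Proof.} The subalgebra $\g'=\Inn(T)\oplus T$ is dense in
$\g=L(A)^*$. Fix $x\in V^+$. For $z\in V^+$, $d\in\Inn(T)$ and
$y\in V^-$, put
$$e(z)=z,\qquad e(d)=d-dx,\qquad e(y)=y+\delta(x,y)-Q(x)y.$$
This is the elementary automorphism of $\g'$ (see [17]). We recall the
verification. The map $e$ is unipotent, hence bijective. It preserves
the brackets $[d,y]$ because $d(Q(x)y)=\{dx,y,x\}+Q(x)dy$ by (J4). For
$y,w\in V^-$, the components of $[e(y),e(w)]$ in degrees $-1,0,1$ are
\begin{gather*}
\{wxy\}-\{yxw\},\qquad
\delta(Q(x)w,y)+\delta(Q(x)y,w)-\delta(x,\{yxw\}),\\
D(x,w)Q(x)y-D(x,y)Q(x)w.
\end{gather*}
They vanish by symmetry, by the linearization of (J2), and by (J1),
respectively. The remaining brackets are immediate.

The grading gives $(\ad v)^3=0$ for $v\in V^\pm$. Hence
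$(\ad e(y))^3$ vanishes on $\g'$, and by continuity on $\g$. So the
elements of $V^+$ and $V^-$, and the elements $e(y)$ for all $x$ and
$y$, act on $L(A)$ with cube zero. They span $\g'$, and Lemma 3
applies.

\smallskip
Lemma 5 controls only the trilinear product. The next lemma, which is
needed only for $p=2$, passes to the quadratic one.

\st{LEMMA 6.} Let $A$ be a Jordan copair, and let $B=B^+\oplus B^-$ be
a finite-dimensional subcoalgebra of the Lie triple cosystem
$A^+\oplus A^-$. Then $B$ lies in a finite-dimensional subcopair.

{\bf Proof.} Extend $Q(x)$, $Q(x,z)$ and $D(x,y)$ by zero to operators
on $T$. Write their transposes on the right, so that
$\langle v,aP\rangle=\langle Pv,a\rangle$. Put
$$B_0=B,\qquad B_n=B_{n-1}+\sum_{x\in V^+\cup V^-}B_{n-1}Q(x).$$
For fixed $a$, the elements $aQ(x)$ span a finite-dimensional space,
by the definition of a copair. So the graded spaces $B_n$ are
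finite-dimensional. By hypothesis, $B_0$ is invariant under all
$D(x,y)$ and $Q(x,z)$. By (J4), (J5) and induction, so is every $B_n$.

Choose open subspaces $U^\sigma\subseteq V^\sigma$ with $BQ(x)=0$ for
$x\in U^\sigma$, and let $m$ bound their codimensions. Put $n=2m+1$.
We claim that $B_n=B_{n-1}$. Fix $b\in B^\sigma$ and consider
$$f(x_1,\dots,x_n)=bQ(x_1)\cdots Q(x_n)+B_{n-1}\in B_n/B_{n-1},$$
where the odd-numbered arguments lie in $V^\sigma$ and the others in
$V^{-\sigma}$. Since $B_{i-1}Q(x,z)\subseteq B_{i-1}$, the function
$f$ is additive in each $x_i$. Multiplying an argument by $\lambda$
multiplies $f$ by $\lambda^2$. By (J3), $f$ vanishes if $x_i=x_{i+2}$,
and so it changes sign when $x_i$ and $x_{i+2}$ are interchanged. It
also vanishes if $x_1\in U^\sigma$.

Consequently, $f$ vanishes whenever two odd-numbered arguments
coincide or one of them lies in $U^\sigma$. There are $m+1$ such
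arguments. Expanding them in a basis of $V^\sigma$ modulo $U^\sigma$,
we obtain $f=0$. This proves the claim.

Thus $I=B_n^\bot$ is open and $Q(V)I+\{VVI\}\subseteq I$. Put
$$N^\sigma=\{z\in I^\sigma\mid Q(z)V^{-\sigma}\subseteq I^\sigma\}.$$
This is a subspace, because $\{VVI\}\subseteq I$. It is open, because
$B_nQ(z)=0$ for all $z$ in some open subspace of $V^\sigma$. Let
$z\in N^\sigma$, $x\in V^\sigma$ and $y\in V^{-\sigma}$. The elements
$Q(y)z$, $Q(z)y$ and $\{xyz\}$ lie in $I$. The first two lie in $N$ by
(J3). The third lies in $N$ because each term on the right of (J6)
maps $V^{-\sigma}$ into $I^\sigma$. Hence $N$ is an open ideal, and
$N^\bot$ is a finite-dimensional subcopair containing $B$.

\st{THEOREM 4.} Over an arbitrary field, every Jordan copair $A$ and
its Lie coalgebra $L(A)$ are locally finite.

{\bf Proof.} For $L(A)$ this is Lemma 5. An element $a\in A^\sigma$
generates a finite-dimensional graded subcoalgebra $C$ of $L(A)$. By
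Proposition 1(b), Lemma 6 applies to $B=C\cap A$.

\smallskip
The quadratic operators cannot be dispensed with. For $p=2,3$, take
$\alpha=\beta=1$ in (7). The resulting copair $(L_1,L_{-1})$ is not
locally finite, although its dual is a Kantor pair with $K=0$.

\head{5. SUPERCOALGEBRAS}

Assume that $p\ne2,3$. A {\it Lie--Yamaguti supercoalgebra} is a
superspace $A$ with even maps $\Delta$ and $\tau$ whose duals satisfy
the identities of Section 1 with the usual sign rule. We keep the
pairing of tensor products without signs. Lemma 1 uses no identities,
so it remains valid, and $R(A)$ and $W$ are superspaces. The proof of
Lemma 2 applies to homogeneous elements, with supercommutators in
place of commutators. The signs do not affect continuity, since the
projections onto the even and odd parts are continuous. So
$W\oplus T$ is a Lie superalgebra with continuous bracket, and
$L(A)=R(A)\oplus A$ is a Lie supercoalgebra with dual $W\oplus T$.

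For Jordan supercoalgebras, the construction is due to Zhelyabin [5],
who also showed that they need not be locally finite. The method of
Section 3 identifies the obstruction. As before, $x'$ denotes left
multiplication by $x$.

\st{THEOREM 5.} Let $p\ne2,3$. A Jordan supercoalgebra $A$ is locally
finite if and only if, for every odd $x\in A^*$, the transpose of
$(x')^2$ is a locally finite operator on $A$.

{\bf Proof.} Necessity is clear. For sufficiency we may adjoin a unit
to $J=A^*$. The hypothesis is preserved because $(x')^21=x^2=0$, and
$A$ is a homomorphic image of the enlarged supercoalgebra.

Let $V^\pm$ be copies of $J$, dual to copies $A^\pm$ of $A$. They are
the components of degrees $\pm1$ of the KKT superalgebra of $J$ [18].
So $T=V^+\oplus V^-$ is a Lie triple supersystem with continuous
product. For $x\in V^+$ and $y\in V^-$, the operator $\delta(x,y)$
acts on $V^\pm$ as $2(\pm(xy)'+[x',y'])$, the bracket being the
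supercommutator. Put $L=L(A^+\oplus A^-)$ and $\g=L^*$.

Let $G$ be the span of the even elements of $\g$ that act locally
finitely on $L$. By the grading, $G$ contains the even parts of
$V^\pm$. Let $x\in V^+$ and $y\in V^-$ be even. The support
$\{-1,0,1\}$ satisfies (S1) and (S2), and the computation of Lemma 4
applies without change. Hence $\delta(x,y)\in G$.

If $x\in J$ is odd, then $\delta(x,x)$ acts on $V^\pm$ as $4(x')^2$.
So it acts locally finitely on $A^+\oplus A^-$, and hence on the
tensor square of this space. By the first equality of (5), which holds
for even $d$, the inclusion of $L_0$ in that tensor square commutes
with the action. Thus $\delta(x,x)\in G$. For odd $x,y\in J$ we have
$$2\delta(x,y)=2\delta(xy,1)+\delta(x+y,x+y)-\delta(x,x)-\delta(y,y)\in G.$$
Therefore $G$ is dense in the even part of $\g$.

Let $a\in A^+$ be even or odd. As in Lemma 3, choose a homogeneous
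basis of $\g$ modulo the annihilator of $a$, whose even members act
locally finitely. The odd members occur in
Poincar\'e--Birkhoff--Witt monomials with exponent at most 1. So $a$
generates a finite-dimensional graded submodule $C$. The space
$C\cap A^+$ is invariant under all $\delta(c,1)$ with $c\in J$, and
hence under the transposes of all $c'$. Since $J$ is supercommutative,
$C\cap A^+$ is a subcoalgebra of $A$, and it contains $a$.

\head{REFERENCES}
\begin{enumerate}

\item M. E. Sweedler, {\it Hopf Algebras}, Benjamin, New York (1969).

\item J. Anquela, T. Cort\'es, and F. Montaner, ``Nonassociative
coalgebras,'' {\it Comm. Alg.}, {\bf 22}, No. 12, 4693--4716 (1994).

\item W. Michaelis, ``Lie coalgebras,'' {\it Adv. Math.}, {\bf 38},
1--54 (1980).

\item V. N. Zhelyabin, ``The Kantor--Koecher--Tits construction for
Jordan coalgebras,'' {\it Algebra Logika}, {\bf 35}, No. 2 (1996);
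arXiv:1006.4251.

\item V. N. Zhelyabin, ``Jordan (super)coalgebras and Lie
(super)coalgebras,'' {\it Sib. Mat. Zh.}, {\bf 44}, No. 1, 87--111
(2003).

\item V. N. Zhelyabin, ``Embedding of Jordan copairs into Lie
coalgebras,'' {\it Comm. Alg.}, {\bf 35}, No. 2, 561--576 (2007).

\item M. E. Goncharov and V. N. Zhelyabin, ``Embedding Mal'tsev
coalgebras into Lie coalgebras with triality,'' {\it Algebra Logika},
{\bf 52}, No. 1, 34--56 (2013).

\item V. N. Zhelyabin, ``Structurable coalgebras,'' {\it Algebra
Logika}, {\bf 35}, No. 5 (1996).

\item D. Kozybaev, U. Umirbaev, and V. Zhelyabin, ``Some examples of
nonassociative coalgebras and supercoalgebras,'' {\it Linear Algebra
Appl.}, {\bf 643}, 235--257 (2022).

\item A. Slinko, ``Local finiteness of coalgebraic Lie coalgebras,''
{\it Comm. Alg.}, {\bf 23}, No. 3, 1165--1170 (1995).

\item N. Cantarini, A. Ricciardo, and A. Santi, ``Classification of
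simple linearly compact Kantor triple systems over the complex
numbers,'' arXiv:1710.05375.

\item K. Yamaguti, ``On the Lie triple system and its
generalization,'' {\it J. Sci. Hiroshima Univ., Ser. A}, {\bf 21},
155--160 (1958).

\item M. K. Kinyon and A. Weinstein, ``Leibniz algebras, Courant
algebroids, and multiplications on reductive homogeneous spaces,''
{\it Am. J. Math.}, {\bf 123}, 525--550 (2001).

\item E. I. Zelmanov, ``Lie algebras with a finite grading,'' {\it
Mat. Sb.}, {\bf 124}, No. 3, 352--392 (1984).

\item B. N. Allison and J. R. Faulkner, ``Elementary groups and
invertibility for Kantor pairs,'' {\it Comm. Alg.}, {\bf 27}, No. 2,
519--556 (1999).

\item O. Loos, {\it Jordan Pairs}, Lect. Notes Math., {\bf 460},
Springer, Berlin (1975).

\item O. Loos, ``Elementary groups and stability for Jordan pairs,''
{\it K-Theory}, {\bf 9}, 77--116 (1995).

\item V. G. Kac, ``Classification of simple $\mathbb Z$-graded Lie
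superalgebras and simple Jordan superalgebras,'' {\it Comm. Alg.},
{\bf 5}, 1375--1400 (1977).

\end{enumerate}

\end{document}
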